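\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\titleformat{\paragraph}[runin]{\normalfont\itshape}{}{0em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\hcG}{\hat{\mathcal G}}
\newcommand{\hG}{\hat G}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
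\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bl}{\mathbf l}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the local Kesten--McKay law\\ for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bauerschmidt, Huang and Yau on random
$d$-regular graphs of large fixed degree: away from the spectral edges, and for
$\im z\ge(\log N)^C/N$, every entry of the Green's function is close to the same
entry for a small neighborhood with infinite trees attached. We obtain the
original spectral domain and error bound, with a smaller failure probability.
Instead of switching the boundary of a ball, we delete the ball and join its
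outer neighbors in pairs. The new edges are a uniform sample from the resulting
graph. Only averaged information about that graph is needed, and a rank
inequality supplies it.
\end{abstract}

\tableofcontents

\section{Main results I: Eigenvalues and eigenvectors}

\subsection{Introduction}

Let $\cG$ be uniformly distributed over the simple $d$-regular graphs on
$[N]=\{1,\dots,N\}$, where $d$ is fixed and $Nd$ is even. Write $A$ for its
adjacency matrix, $H=A/\sqrt{d-1}$, and $G(z)=(H-z)^{-1}$ for the Green's
function at $z$ in the upper half-plane $\C_+$. Two different mechanisms govern
$G$.

\paragraph{Short distances}
Small balls in $\cG$ contain few cycles. This alone forces the eigenvalue
distribution to converge to the Kesten--McKay law \cite{Kesten,McKay}. It also
controls the spectrum on scales $(\log N)^{-c}$ and gives weak forms of
eigenvector delocalization \cite{BL,DP,Geisinger}.

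\paragraph{Long distances}
On much finer scales the local geometry is not enough, and the randomness of the
graph has to be used. Bauerschmidt, Huang and Yau \cite{BHY} reached the scale
$(\log N)^C/N$ for large fixed $d$. They switch the boundary edges of a ball of
radius $O(\log\log N)$ with random edges. Most of their argument is spent
carrying entrywise estimates through a chain of modified graphs, first with the
ball removed, then with edges removed and added, and finally with the ball
restored.

The purpose of this paper is to prove their theorem without that chain. There
are three changes.
\begin{enumerate}
\item We use a single auxiliary graph, obtained by deleting the ball and joining
its outer neighbors in pairs. Given this graph, the new edges form a uniform
sample (Lemma~\ref{lem:sample}). No switching has to be tested for
admissibility.
\item We prove no uniform entrywise estimate for the auxiliary graph. Its
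Green's function is allowed to be very large in places. A rank inequality
controls it on most edges (Proposition~\ref{prop:rank}), and a dimension count
shows that the sampled edges hardly interact (Proposition~\ref{prop:good}).
These two facts replace the distance estimates, the cells and the stability
analysis of \cite[Sections 8--13]{BHY}.
\item We derive the self-consistent equation for two consecutive radii and
subtract. This removes the need to partition the spectral domain
(Section~\ref{sec:sce}).
\end{enumerate}
Apart from linear algebra, we quote only Hoeffding's inequality and the fact that
the configuration model is simple with probability bounded away from zero.

\paragraph{Notation}
Throughout we fix $\alpha$, $\omega$, $d$ such that
\begin{equation}\label{e:hyp}
\alpha>4,\qquad \omega\ge1\text{ is an integer},\qquad
\sqrt{d-1}\ge(\omega+1)2^{2\omega+5}.
\end{equation}
The constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on these
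parameters, and $N$ is large. We write $\eta=\im z$, and $\delta_x$ is the
standard basis vector at $x$. The norm $\|\cdot\|$ is the Euclidean or the
operator norm.

\subsection{Spectral density and delocalization}

Let $m=m(z)$ be the Stieltjes transform of the semicircle law, so that
$m+1/m=-z$ and $|m|<1$. Put
\begin{equation}\label{e:basic}
s=\frac1{\sqrt{d-1}},\qquad \zeta=-sm,\qquad q=|\zeta|,\qquad
m_d=\frac{m}{1-\zeta^2}=\frac1{-z+sd\zeta}.
\end{equation}
Then $m_d$ is the Stieltjes transform of the rescaled Kesten--McKay law. The
spectral domain is that of \cite{BHY}:
\[
\cD=\Bigl\{z\in\C_+:\ \eta\ge\frac{(\log N)^{48\alpha+1}}N,\quad
|z\pm2|\ge(\log N)^{1-\alpha/2}\Bigr\}.
\]
The next two statements are consequences of the main theorem, which is given in
Section~\ref{sec:main}. Both hold with probability at least
$1-N^{-\omega}(\log N)^{C}$.

\begin{theorem}[Local Kesten--McKay law]\label{thm:km}
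Uniformly in $z\in\cD$, we have $N^{-1}\Tr G(z)=m_d(z)+O((\log N)^{-\alpha})$.
\end{theorem}

\begin{theorem}[Delocalization]\label{thm:deloc}
Every unit eigenvector $v$ of $H$ whose eigenvalue $\lambda$ satisfies
$|\lambda\pm2|\ge(\log N)^{1-\alpha/2}$ obeys
$\|v\|_\infty\le\sqrt{2/N}\,(\log N)^{24\alpha+1/2}$.
\end{theorem}

\subsection{Related results}

Local laws for regular graphs of growing degree were proved by switchings in
\cite{BKY}. Huang and Yau \cite{HY} extended \cite{BHY} to all $d\ge3$ and up to
the spectral edges. Their local law is an input for optimal rigidity and edge
universality \cite{HMY1,HMY2}, and it is quoted as such in the lecture notes
\cite{HYnotes}. Bulk universality at fixed degree was obtained in
\cite{HHW,OAI1}. Huang and Xu \cite{HX} treat random lifts, and they shorten the
switching argument by systematic use of the Woodbury formula. As far as we know,
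all earlier proofs of an entrywise law on the scale $(\log N)^C/N$ at fixed
degree follow the switching scheme of \cite{BHY}. We do not address the edge
results of \cite{HY,HMY1,HMY2}.

Several ingredients below are borrowed. From \cite{BHY} we take the tree
extension and its expansion in non-backtracking walks. We also take the plan of
averaging over a randomized boundary of polylogarithmic size and improving an a
priori bound by continuity in $z$. Like \cite{HX}, we describe the exterior of a
ball by averages of diagonal and nearest-neighbor entries of $G$, which are
linked by the trace of $(H-z)G=1$. Deleting vertices and rematching their
neighbors is a standard step of the cavity method \cite{MP}, made rigorous for
spin systems in \cite{DMSS}. The fact behind our dimension count, that the
diagonal entries of a projection sum to its rank, is familiar from sampling with
leverage scores. Two depths of a tree recursion are also combined in the
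distributional local law of \cite{OAI2} for the Anderson model.

\section{Main results II: The entries of the Green's function}\label{sec:main}

\subsection{Neighborhoods and tree extension}

The \emph{excess} of a connected graph is its number of edges minus its number of
vertices plus one. The ball $\cB_r(\X)$ is the subgraph of $\cG$ induced on the
vertices within distance $r$ of $\X$. For vertices $i,j$ of a graph $\cH$, let
$\cE_r(i,j,\cH)$ be the subgraph formed by $i$, $j$ and all walks of length at
most $r$ from $i$ to $j$. (These walks are called paths in \cite{BHY}; compare
Appendix~A.2 there.) Thus an edge belongs to $\cE_r(i,j,\cH)$ exactly when one of
its orientations $(a,b)$ satisfies $\dist(i,a)+1+\dist(b,j)\le r$.

\begin{definition}[Tree extension \cite{BHY}]
Let $\cH$ be a finite simple graph with degrees at most $d$. Join each vertex $v$
to the roots of $d-\deg v$ new infinite $(d-1)$-ary trees. We write $P(\cH)$ for
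the Green's function of $s$ times the adjacency operator of the resulting
$d$-regular graph, restricted to the vertices of $\cH$.
\end{definition}

The Green's function of a $(d-1)$-ary tree at its root is $m$. If $A_\cH$ is the
adjacency matrix of $\cH$ and $\deg$ is its diagonal degree matrix, the Schur
complement formula therefore gives
\begin{equation}\label{e:Pinv}
P(\cH)^{-1}=sA_\cH-z+s\zeta(d-\deg)
=m^{-1}\bigl(1-\zeta A_\cH+\zeta^2(\deg-1)\bigr).
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume \eqref{e:hyp}, and let $\ell_*=\lfloor\alpha\log_{d-1}\log N\rfloor$ and
$r_*=2\ell_*+1$. With probability at least $1-N^{-\omega}(\log N)^C$,
\begin{equation}\label{e:main}
\bigl|G_{ij}(z)-P_{ij}(\cE_{r_*}(i,j,\cG),z)\bigr|\le|m(z)|\,q(z)^{r_*}
\qquad\text{for all $i,j\in[N]$ and $z\in\cD$.}
\end{equation}
\end{theorem}

The main theorem of \cite{BHY} asserts \eqref{e:main} with probability
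$1-o(N^{-\omega+8})$ when $\alpha>4$, $\omega\ge8$ and
$\sqrt{d-1}\ge(\omega+1)2^{2\omega+45}$. It follows from Theorem~\ref{thm:main}
applied with $\lfloor\omega\rfloor$.

\subsection{Proofs of Theorems \ref{thm:km} and \ref{thm:deloc}}

We use Propositions~\ref{prop:structure} and~\ref{prop:P} below. They show that
$P_{ii}(\cE_{r_*}(i,i,\cG))$ equals $m_d$ for all but $N^{1/2}$ vertices, and is
within $1/2$ of $m_d$ for every vertex. Since $q^{r_*}=O((\log N)^{-\alpha})$,
the bound \eqref{e:main} gives $|G_{ii}|\le2$, and averaging it over $i$ gives
Theorem~\ref{thm:km}. For Theorem~\ref{thm:deloc}, take
$z=\lambda+\mathrm i(\log N)^{48\alpha+1}/N$ and use
$|v_i|^2\le\eta\im G_{ii}(z)\le2\eta$. \qed

\section{Outline of the proof}

\subsection{Parameters}

Set
\[
\ell=8\ell_*,\qquad R=3\ell+4,\qquad K=(d-1)^\ell,\qquad
\eps=K^{-2/5},\qquad \eps'=K^{-1/2}\log N,
\]
and let $\cD^*=\{z\in\cD:|z|\le d\}$. We have
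$c(\log N)^{8\alpha}\le K\le(\log N)^{8\alpha}$. Moreover
$|z|-1\le1/|m|\le|z|+1$ and $|1-m^2|=|m|\,|z^2-4|^{1/2}$. Hence, for
$z\in\cD^*$,
\begin{equation}\label{e:param}
N\eta\ge K^6,\qquad |1-m^2|\ge cK^{-1/32},\qquad \log N\le CK^{1/32}.
\end{equation}

\subsection{Structure of the proof}

\paragraph{The configuration model}
From now on each vertex carries $d$ half-edges, and $\cG$ is the multigraph given
by a uniform perfect matching of all half-edges. A loop contributes $2$ to the
diagonal of $A$. An oriented edge is an ordered pair of matched half-edges. The
probability that $\cG$ is simple tends to $e^{-(d^2-1)/4}$, and on this event
$\cG$ is uniform \cite{Bollobas}. Conditioning on simplicity thus multiplies
probabilities by at most $C$. An event is \emph{negligible} if its probability is
$O_D(N^{-D})$ for every $D$, uniformly in $z,i,j$.

\paragraph{The events $\bar\Omega$ and $\Omega(z)$}
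Let $\bar\Omega$ be the event that $\cG$ is simple, that every ball $\cB_R(x)$
has excess at most $\omega$, and that at most $N^{1/2}$ of these balls contain a
cycle. On $\bar\Omega$ put
\[
\Lambda(z)=\max_{i,j}\bigl|G_{ij}(z)-P_{ij}(\cB_\ell(\{i,j\}),z)\bigr|,\qquad
\theta(z)=\frac1N\Tr G(z)-m_d(z),
\]
and let $\Omega(z)=\bar\Omega\cap\{\Lambda(z)\le\eps\}$. Theorem~\ref{thm:main}
will follow quickly from the next statement.

\begin{proposition}\label{prop:Lambda}
On $\bar\Omega$, outside a negligible event, $\Lambda(z)\le\eps$ for all
$z\in\cD^*$.
\end{proposition}

\paragraph{Improving the a priori bound}
Section~\ref{sec:initial} writes $G_{ij}-P_{ij}$ as a sum of $O(K)$ boundary
terms, each with a weight $O(K^{-1/2})$. This is already enough when $|z|\ge d$.
Sections~\ref{sec:cavity} and~\ref{sec:expansion} show that on $\Omega(z)$ the
sum is, up to $O(\eps')$, a sum over a uniform sample of edges. Its mean is a
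bounded multiple of $\theta$. Section~\ref{sec:proof} deduces that $\theta$ is
small, so that $\Lambda\le\eps$ improves to $\Lambda\le\eps/2$, and concludes by
continuity.

\section{Cycles and tree extensions}

We begin with two combinatorial facts, proved in Appendix~\ref{app:comb}.

\begin{proposition}\label{prop:structure}
The probability that $\cG$ is simple and $\bar\Omega$ fails is at most
$N^{-\omega}(\log N)^C$.
\end{proposition}

\begin{proposition}\label{prop:walks}
Let $\cH$ be a finite simple graph whose components have excess at most $\omega$,
and let $r\ge0$, $t\ge1$. At most $t(2\omega+1)^t2^{\omega(t+1)}$
non-backtracking walks of length $r+t$ from $x$ to $y$ use an edge outside
$\cE_r(x,y,\cH)$.
\end{proposition}

They lead to the following estimates on tree extensions.

\begin{proposition}\label{prop:P}
Let $\cH$ be as in Proposition~\ref{prop:walks}, with degrees at most $d$. For
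all $z\in\C_+$ and $r\ge0$,
\begin{gather}
P_{xy}(\cH)=m_d\sum_{w}\zeta^{|w|},\label{e:nb}\\
|P_{xy}(\cH)-P_{xy}(\cE_r(x,y,\cH))|\le(\omega+1)2^{2\omega+4}|m|q^{r+1}
\le\tfrac12|m|q^r,\label{e:compare}\\
|P_{xy}(\cH)|\le C|m|q^{\dist_\cH(x,y)}.\label{e:decay}
\end{gather}
The sum in \eqref{e:nb} is over the non-backtracking walks $w$ from $x$ to $y$ in
$\cH$, and $|w|$ is the length of $w$. In particular
$P_{xy}(\cH)=m_d\zeta^{\dist(x,y)}$ if $\cH$ is a tree.
\end{proposition}

For the rest of the paper, given $i,j\in[N]$ and $L\in\{\ell,\ell+1\}$, we write
$\cT=\cB_L(\{i,j\})$, with vertex set $\T$, and $P=P(\cT)$. A \emph{boundary
half-edge} $h$ is a half-edge at a vertex $l_h\in\T$ whose partner lies at a
vertex $x_h\notin\T$. Each $l_h$ is at distance exactly $L$ from $\{i,j\}$. There
are $O(K)$ vertices in $\T$ and $O(K)$ boundary half-edges.

\begin{proposition}\label{prop:boundary}
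On $\bar\Omega$, the components of $\cT$ have excess at most $\omega$, and for
every boundary half-edge $h$,
\begin{gather}
|P_{il_h}|+|P_{jl_h}|\le C|m|q^\ell\le CK^{-1/2},\label{e:center}\\
\sum_{h'}|P_{l_hl_{h'}}|\le C\ell.\label{e:rowsum}
\end{gather}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:P}}

By \eqref{e:hyp}, $\beta=(2\omega+1)2^\omega q\le1/2$. Proposition~\ref{prop:walks}
with $r=0$ then shows that the series in \eqref{e:nb} converges absolutely. Let
$A_t$ be the matrix counting non-backtracking walks of length $t$. Prepending a
step to such a walk gives
\[
A_\cH A_1=A_2+\deg,\qquad A_\cH A_t=A_{t+1}+(\deg-1)A_{t-1}\quad(t\ge2).
\]
These relations give the classical identity behind the Ihara--Bass formula
\cite{Bass},
\[
\bigl(1-\zeta A_\cH+\zeta^2(\deg-1)\bigr)\sum_{t\ge0}\zeta^tA_t=1-\zeta^2 .
\]
With \eqref{e:Pinv} this is \eqref{e:nb}.

Apply \eqref{e:nb} to $\cH$ and to $\cE_r(x,y,\cH)$. A walk that leaves the
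second graph has length greater than $r$. Hence the difference is at most
\[
|m_d|\,q^r\,2^\omega\sum_{t\ge1}t\beta^t\le2|m|\,q^r\,2^\omega\cdot4\beta
\le(\omega+1)2^{2\omega+4}|m|q^{r+1},
\]
which proves \eqref{e:compare}. For \eqref{e:decay}, take $r=0$ if $x=y$, and
$r=\dist(x,y)-1$ if $x\ne y$ lie in the same component. The subtracted term is
then $m_d$ or $0$, respectively. Between different components $P_{xy}=0$. \qed

\subsection{Proof of Proposition \ref{prop:boundary}}

Each component of $\cT$ lies within distance $3L+1\le R$ of $i$ or of $j$, so it
has excess at most $\omega$. Now \eqref{e:center} follows from \eqref{e:decay}.

To prove \eqref{e:rowsum}, call the distance of a vertex from $\{i,j\}$ its
level. Give each vertex of positive level a parent on the preceding level. This
defines a spanning forest that omits at most $2\omega+1$ edges of $\cT$. Let $\X$
consist of $l_h$ and the endpoints of the omitted edges, so that $|\X|\le C$.

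Consider a geodesic in $\cT$ from $l_h$ to $l_{h'}$. After its last visit to $\X$
it stays in the forest. It therefore climbs to a vertex $w$, which is a vertex of
$\X$ or an ancestor of one, and then descends to $l_{h'}$. If $w$ has level
$L-t$, the geodesic has length at least $2t$, because both ends have level $L$.
For each $t$ there are at most $|\X|$ choices of $w$, and at most $d(d-1)^t$
boundary half-edges below $w$. By \eqref{e:decay}, the sum in \eqref{e:rowsum} is
at most $C\sum_{t=0}^L(d-1)^tq^{2t}\le C\ell$. \qed

\section{Initial estimate}\label{sec:initial}

\begin{proposition}\label{prop:initial}
On $\bar\Omega$, for $z\in\C_+$ with $|z|\ge d$, we have
$\Lambda(z)\le C|m|q^{\ell/3}\le CK^{-1/2}$.
\end{proposition}

The proof uses an exact identity, which is also the starting point for small
$|z|$. Let $\psi=G\delta_j$, and for each boundary half-edge put
\[
u_h=\psi(x_h)-\zeta\psi(l_h).
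\]
This quantity would vanish if an infinite tree were attached at $h$. Restrict the
equation $(H-z)\psi=\delta_j$ to $\T$ and substitute
$\psi(x_h)=\zeta\psi(l_h)+u_h$. By \eqref{e:Pinv}, the result is
$P^{-1}(\psi|_\T)=\delta_j-s\sum_hu_h\delta_{l_h}$. Hence
\begin{equation}\label{e:inside}
G_{yj}=P_{yj}-s\sum_hP_{yl_h}u_h\qquad(y\in\T).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:initial}]
Since $\|H\|\le sd$, we have $\|G\|\le C$ and so $|u_h|\le C$. Thus
\eqref{e:inside} and \eqref{e:center}, with $L=\ell$, give
$\Lambda\le C|m|Kq^\ell$. Finally $|m|\le1/(d-1)$, so $q\le(d-1)^{-3/2}$, that
is, $K\le q^{-2\ell/3}$.
\end{proof}

\section{Resampling through the cavity graph}\label{sec:cavity}

In this section and the next we fix $z\in\cD^*$, $i,j\in[N]$ and
$L\in\{\ell,\ell+1\}$.

\subsection{Definitions}

We condition on $\cT$, including the pairs of half-edges that form its edges. We
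only consider values of $\cT$ that occur on $\bar\Omega$. Arrange the boundary
half-edges in ordered pairs $(h_a,h_a')$, $a\in[k]$, by a rule that depends only
on $\cT$. If their number is odd, one half-edge $h_0$ is left over, and we
condition on its partner as well. If it is even, all terms with index $0$ are to
be omitted. We write $l_a,x_a$ for $l_{h_a},x_{h_a}$, and $l_a',x_a'$ for
$l_{h_a'},x_{h_a'}$.

The \emph{cavity graph} $\hcG$ is obtained by deleting $\T$ and, for each
$a\in[k]$, matching the partner of $h_a$ with the partner of $h_a'$. This creates
an oriented edge $e_a$ from $x_a$ to $x_a'$. The cavity graph may have loops and
multiple edges. Let $\hat H$ be $s$ times its adjacency matrix, and
$\hG=(\hat H-z)^{-1}$.

\begin{lemma}\label{lem:sample}
Condition also on the matching $\hcG$. Then the probability of any event for
$(e_1,\dots,e_k)$ is at most twice its probability for $k$ independent uniform
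oriented edges of $\hcG$.
\end{lemma}

\begin{proof}
A matching has the ball $\cT$ exactly when it contains the pairs of $\cT$ and
matches all other half-edges at $\T$ to half-edges outside $\T$. Consider the
half-edges outside $\T$, other than the partner of $h_0$. The map
$\cG\mapsto(\hcG,e_1,\dots,e_k)$ is a bijection onto the perfect matchings of
these half-edges, equipped with $k$ oriented edges whose underlying edges are
distinct. Its inverse cuts each $e_a$ and joins the two ends to $h_a$ and $h_a'$.
So, given $\hcG$, the $e_a$ are distributed as independent uniform oriented edges
conditioned to have distinct underlying edges. That condition has probability
$1-O(K^2/N)\ge1/2$.
\end{proof}

\subsection{Averages in the cavity graph}

Let $\sigma=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. For an
oriented edge $e$ from $x$ to $x'$, in either graph, define
\[
\Delta(e)=\begin{pmatrix}G_{xx}&G_{xx'}\\G_{x'x}&G_{x'x'}\end{pmatrix}
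-m_d(1+\zeta\sigma).
\]
The subtracted matrix is the value on the infinite tree. For edges of $\hcG$,
define $\hat\Delta(e)$ in the same way with $\hG$ in place of $G$. Call such an
edge \emph{typical} if $\|\hat\Delta(e)\|\le3\eps$. Set $\bM(e)=\hat\Delta(e)$ if
$e$ is typical and $\bM(e)=0$ otherwise. Let $\bar\bM$ be the average of $\bM(e)$
over the oriented edges of $\hcG$.

\begin{proposition}\label{prop:rank}
On $\Omega(z)$, at most $N/K$ oriented edges of $\hcG$ are atypical, and
\[
\bar\bM=\theta\Bigl(1+\frac z{sd}\,\sigma\Bigr)+O(1/K).
\]
\end{proposition}

\begin{proof}
Extend $\hat H$ by zero to an $N\times N$ matrix. It differs from $H$ in $O(K)$
rows and columns. By the resolvent identity, $G-(\hat H-z)^{-1}$ has rank $O(K)$,
and its norm is at most $2/\eta$. It is therefore a sum of $O(K)$ terms $cfg^*$
with $|c|\le2/\eta$ and unit vectors $f,g$. Summed over the oriented edges
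$(x,x')$ of $\hcG$, each of the quantities $|f(x)g(x)|$ and $|f(x)g(x')|$ gives at
most $d$. Hence, by \eqref{e:param},
\begin{equation}\label{e:trace}
\sum_{e\in\hcG}\|\hat\Delta(e)-\Delta(e)\|=O(K/\eta)=O(NK^{-5}).
\end{equation}
All but $O(K+N^{1/2})$ oriented edges of $\hcG$ are edges of $\cG$ that start at a
vertex $x$ for which $\cB_R(x)$ is a tree. For these, $\Lambda\le\eps$ and
Proposition~\ref{prop:P} give $\|\Delta(e)\|\le2\eps$. By \eqref{e:trace}, the
number of atypical edges is $O(K+N^{1/2}+NK^{-5}/\eps)$, which is at most $N/K$.

On $\Omega(z)$ all entries of $G$ are bounded, by \eqref{e:decay}. In the average
$\bar\bM$ we may therefore replace $\hat\Delta$ by $\Delta$ on the typical edges,
add the terms $\Delta(e)$ of the atypical edges, and correct the $O(K)$ edges in
which $\hcG$ and $\cG$ differ. The total error is $O(1/K)$. What remains is the
average of $\Delta(e)$ over the oriented edges of $\cG$. Its diagonal entries
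equal $\theta$. Since $\Tr HG=N+z\Tr G$, and $sd\zeta m_d=1+zm_d$ by
\eqref{e:basic}, its off-diagonal entries equal
\[
\frac{\Tr HG}{Nsd}-\zeta m_d=\frac{z\theta}{sd}.\qedhere
\]
\end{proof}

\subsection{Estimates for the sampled edges}

Call $a\in[k]$ typical if $e_a$ is typical, and declare the index $0$ atypical.
Let $V_a$ be the span of $\hG\delta_{x_a}$ and $\hG\delta_{x_a'}$, and let $V_0$
be the span of $\hG\delta_{x_0}$. For a typical index $a$, split the other spaces
into two groups:
\[
V_a^-=\sum_{b<a\text{ or }b\text{ atypical}}V_b,\qquad
V_a^+=\sum_{b>a,\ b\text{ typical}}V_b .
\]
Call $a$ \emph{good} if it is typical and
\begin{equation}\label{e:good}
|f(x_a)|,\ |f(x_a')|\le KN^{-1/2}\|f\|\qquad\text{for all }f\in V_a^-\cup V_a^+.
\end{equation}
Finally, put $\bB=1-\zeta\sigma$, $\bM_a=\bM(e_a)$ and
$\bp^y_a=(P_{yl_a},P_{yl_a'})\tp$ for $y\in\{i,j\}$.

\begin{proposition}\label{prop:good}
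Condition as in Lemma~\ref{lem:sample}, and suppose that at most $N/K$ oriented
edges of $\hcG$ are atypical. Outside an event of negligible conditional
probability, all but $O(\log N)$ indices are good, and
\begin{equation}\label{e:conc}
\Bigl|\sum_{a=1}^k(\bp_a^i)\tp\,\bB(\bM_a-\bar\bM)\bB\,\bp_a^j\Bigr|\le K^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sample} we may take the $e_a$ independent and uniform.
Hoeffding's inequality \cite{Hoeffding} states that a sum of $k$ independent
complex variables bounded by $b$ deviates from its mean by $t$ or more with
probability at most $4\exp(-t^2/(4kb^2))$. The summands in \eqref{e:conc} are
centered, and they are $O(\eps/K)$ by \eqref{e:center}. So \eqref{e:conc} fails
with probability at most $4\exp(-c/\eps^2)$, which is negligible.

For the first claim we use one observation three times. Suppose that each of
$O(K)$ successive events has probability $O(1/K)$ given the preceding ones. Then
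$n=\lceil\log N\rceil$ or more of them occur with probability at most
$\frac{(CK)^n}{n!}(C/K)^n$, which is negligible.

First, this shows that fewer than $n$ indices in $[k]$ are atypical. Now condition
on the set of atypical indices and on their edges. The remaining $e_a$ are
independent and uniform on the typical oriented edges, of which there are at
least $N$.

Let $V$ be a subspace of dimension $O(K)$, with orthogonal projection $\Pi$.
Since $\sum_x\|\Pi\delta_x\|^2=\dim V$, the set
$\X(V)=\{x:\|\Pi\delta_x\|>KN^{-1/2}\}$ has $O(N/K)$ elements. For $f\in V$ and
$x\notin\X(V)$,
\[
|f(x)|=|\langle\Pi\delta_x,f\rangle|\le KN^{-1/2}\|f\|.
\]
Reveal the typical edges in increasing order of $a$. The space $V_a^-$ is known
before $e_a$ is revealed, so $e_a$ has an endpoint in $\X(V_a^-)$ with
conditional probability $O(1/K)$. Outside a negligible event, this happens for
fewer than $n$ indices. Revealing the edges in decreasing order gives the same
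statement for $V_a^+$. All other typical indices are good.
\end{proof}

\section{Expansion of the Green's function}\label{sec:expansion}

\begin{proposition}\label{prop:expansion}
On $\Omega(z)$, outside a negligible event,
\begin{equation}\label{e:expansion}
G_{ij}=P_{ij}(\cT)+\gamma\theta+O(\eps'),
\end{equation}
where $\gamma=\gamma(\cT,z)=O(1)$. If $i=j$ and $\cT$ is a tree, then
$\gamma=\gamma_0m^{2L}$, where $\gamma_0$ depends only on $z$ and $d$.
\end{proposition}

By Proposition~\ref{prop:rank}, the hypothesis of Proposition~\ref{prop:good}
holds on $\Omega(z)$. That hypothesis involves only the data on which we
conditioned. So the part of $\Omega(z)$ on which the conclusions of
Proposition~\ref{prop:good} fail is negligible. We discard it, and the rest of the
proof is deterministic. Recall that $\psi=G\delta_j$ has bounded entries on
$\Omega(z)$. Write
\[
\bx_a=\begin{pmatrix}\psi(x_a)\\ \psi(x_a')\end{pmatrix},\qquad
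\bl_a=\begin{pmatrix}\psi(l_a)\\ \psi(l_a')\end{pmatrix},\qquad
\bu_a=\bx_a-\zeta\bl_a=\begin{pmatrix}u_{h_a}\\ u_{h_a'}\end{pmatrix}.
\]

\subsection{Outside the ball}

\begin{lemma}\label{lem:outside}
For every good index $a$,
\begin{equation}\label{e:relation}
\bu_a=s\bB\bM_a(\sigma\bu_a-\bB\bl_a)+O(1/K).
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat\psi$ be the restriction of $\psi$ to $[N]\setminus\T$, where
$(H-z)\psi$ vanishes. In passing from $\cG$ to $\hcG$, the neighbor $l_b$ of $x_b$
is replaced by $x_b'$, and the neighbor $l_b'$ of $x_b'$ is replaced by $x_b$. The
vertex $x_0$ loses its neighbor $l_0$. Computing $(\hat H-z)\hat\psi$ and applying
$\hG$, we obtain $\hat\psi=\sum_{b=0}^k\psi_b$, where
$\psi_0=-s\psi(l_0)\hG\delta_{x_0}$ and
\[
\psi_b=s\bigl(\psi(x_b')-\psi(l_b)\bigr)\hG\delta_{x_b}
+s\bigl(\psi(x_b)-\psi(l_b')\bigr)\hG\delta_{x_b'}\qquad(b\in[k]).
\]
In particular $\psi_b\in V_b$.

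The Ward identity \eqref{e:ward} for $G$ gives $\|\hat\psi\|=O(\eta^{-1/2})$. If
$b$ is typical, then $\hG_{x_bx_b}$ and $\hG_{x_b'x_b'}$ are bounded, and the Ward
identity for $\hG$ gives $\|\psi_b\|=O(\eta^{-1/2})$. Now write
\[
\hat\psi=\psi_a+f^++f^-,\qquad f^+=\sum_{b>a,\ b\text{ typical}}\psi_b .
\]
Then $f^\pm\in V_a^\pm$ and $\|f^+\|=O(K\eta^{-1/2})$. We have no bound on the
individual atypical terms of $f^-$, but none is needed: the identity
$f^-=\hat\psi-\psi_a-f^+$ shows that $\|f^-\|=O(K\eta^{-1/2})$ too. By
\eqref{e:good} and \eqref{e:param}, the values of $f^\pm$ at $x_a$ and $x_a'$ are
$O(K^2/\sqrt{N\eta})=O(1/K)$. Evaluating $\psi_a$ at these two vertices, we get
\[
\bx_a=s\bigl(m_d(1+\zeta\sigma)+\bM_a\bigr)(\sigma\bx_a-\bl_a)+O(1/K).
\]
Multiply by $\bB$. Since $s\bB m_d(1+\zeta\sigma)=sm=-\zeta$, this becomes
\[
\bx_a-\zeta\bl_a=s\bB\bM_a(\sigma\bx_a-\bl_a)+O(1/K).
\]
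It remains to note that $\sigma\bx_a-\bl_a=\sigma\bu_a-\bB\bl_a$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:expansion}}

Let $U=\sum_h|u_h|$. From \eqref{e:inside}, \eqref{e:rowsum} and
\eqref{e:center},
\begin{equation}\label{e:lp}
\sum_{a=1}^k\|\bl_a-\bp_a^j\|\le C\ell U,\qquad
\sum_{a=1}^k\|\bp_a^j\|\le CK^{1/2}.
\end{equation}
We always have $\|\bM_a\|\le3\eps$. For a good index, \eqref{e:relation} therefore
gives
\[
\|\bu_a+s\bB\bM_a\bB\bp_a^j\|\le C\eps\bigl(\|\bu_a\|+\|\bl_a-\bp_a^j\|\bigr)+C/K .
\]
For the other $O(\log N)$ indices the left side is $O(1)$, and so is $u_{h_0}$.
Summing over $a$ and using \eqref{e:lp},
\begin{equation}\label{e:linear}
|u_{h_0}|+\sum_{a=1}^k\|\bu_a+s\bB\bM_a\bB\bp_a^j\|\le C(\eps\ell U+\log N).
\end{equation}
By the triangle inequality and \eqref{e:lp}, it follows that
$U\le C(\eps K^{1/2}+\eps\ell U+\log N)$. Since $\eps\ell\to0$ and
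$\eps K^{1/2}=K^{1/10}\ge\log N$, we get $U\le CK^{1/10}$. Then
$\eps\ell U\to0$, and the right side of \eqref{e:linear} is $O(\log N)$.

Insert \eqref{e:linear} into \eqref{e:inside} with $y=i$. The weights $P_{il_h}$
are $O(K^{-1/2})$, so
\[
G_{ij}-P_{ij}=s^2\sum_{a=1}^k(\bp_a^i)\tp\,\bB\bM_a\bB\,\bp_a^j+O(\eps').
\]
Use \eqref{e:conc} to replace $\bM_a$ by $\bar\bM$, and then apply
Proposition~\ref{prop:rank}. As $\sum_a\|\bp_a^i\|\|\bp_a^j\|=O(1)$, this proves
\eqref{e:expansion} with
\[
\gamma=s^2\sum_{a=1}^k(\bp_a^i)\tp\,\bB\Bigl(1+\frac z{sd}\sigma\Bigr)\bB\,\bp_a^j
=O(1).
\]
If $i=j$ and $\cT$ is a tree, there are $2k=d(d-1)^L$ boundary half-edges, and
$\bp_a^i=m_d\zeta^L(1,1)\tp$ for every $a$. Since $(d-1)\zeta^2=m^2$, we find
\[
\gamma=s^2d\,m_d^2(1-\zeta)^2\Bigl(1+\frac z{sd}\Bigr)m^{2L}.
\]
This has the required form. \qed

\section{Proof of the main result}\label{sec:proof}

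\subsection{Self-consistent equation}\label{sec:sce}

\begin{proposition}\label{prop:improve}
Let $z\in\cD^*$. On $\Omega(z)$, outside a negligible event,
$\Lambda(z)\le\eps/2$.
\end{proposition}

\begin{proof}
By a union bound we may assume \eqref{e:expansion} for all $i,j$ and for both
values of $L$. Average it over $i=j$. For all but $N^{1/2}$ vertices the ball is a
tree and $P_{ii}=m_d$. The other vertices contribute $O(N^{-1/2})$. Therefore
\[
\theta=\gamma_0m^{2\ell}\theta+O(\eps'),\qquad
\theta=\gamma_0m^{2\ell+2}\theta+O(\eps').
\]
Subtracting $m^2$ times the first equation from the second gives
$(1-m^2)\theta=O(\eps')$. By \eqref{e:param}, both $\theta$ and $\eps'$ are
$O(K^{-1/2+1/16})=o(\eps)$. Now \eqref{e:expansion} with $L=\ell$ gives
$\Lambda=o(\eps)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Lambda}}

Choose $O(N^6)$ points of $\cD^*$ such that every $z\in\cD^*$ is within $N^{-3}$
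of one of them. Work on $\bar\Omega$. Outside a negligible event,
$\Lambda\le\eps$ implies $\Lambda\le\eps/2$ at each of these points. By
\eqref{e:ward}, $\Lambda$ is $2N^2$-Lipschitz on $\{\eta\ge1/N\}$. It follows that
$\Lambda$ does not take the value $3\eps/4$ on $\cD^*$. Every point of $\cD^*$ is
joined, by an upward vertical segment in $\cD^*$, to a point with $|z|=d$. There
$\Lambda\le CK^{-1/2}<3\eps/4$ by Proposition~\ref{prop:initial}. By continuity,
$\Lambda<3\eps/4$ on all of $\cD^*$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Condition on $\cG$ being simple. By Propositions~\ref{prop:structure}
and~\ref{prop:Lambda}, with probability at least $1-N^{-\omega}(\log N)^C$, the
event $\bar\Omega$ holds and $\Lambda\le\eps$ on $\cD^*$. Let
$\cT=\cB_\ell(\{i,j\})$. Since $r_*\le\ell$, we have
$\cE_{r_*}(i,j,\cG)=\cE_{r_*}(i,j,\cT)$, and \eqref{e:compare} gives
\[
\bigl|G_{ij}-P_{ij}(\cE_{r_*}(i,j,\cG))\bigr|\le\Lambda+\tfrac12|m|q^{r_*}.
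\]
It remains to check that $\Lambda=o(|m|q^{r_*})$ uniformly on $\cD$. If
$|z|\ge d$, this follows from Proposition~\ref{prop:initial}, because
$\ell/3-r_*=2\ell_*/3-1\to\infty$. If $z\in\cD^*$, then $|m|\ge1/(d+1)$, so
\[
|m|q^{r_*}\ge c\bigl((d+1)^2(d-1)\bigr)^{-\ell_*},\qquad\text{while}\qquad
\Lambda\le\eps=(d-1)^{-16\ell_*/5}.
\]
As $(d+1)^2(d-1)<(d-1)^{16/5}$ for $d\ge10$, the proof is complete. \qed

\begin{remark}[Small degrees]
The proof of Proposition~\ref{prop:Lambda} uses the size of $d$ only to obtain
\eqref{e:nb} and \eqref{e:decay}. In a connected graph with at most one cycle, two
vertices are joined by at most two non-backtracking walks of any given length. For
$\omega=1$, both statements therefore hold for every $d\ge3$. So for every $d\ge3$
the same proof gives $\Lambda\le\eps$ on $\cD$, with probability at least
$1-(\log N)^C/N$. This is a form of the local law of \cite{HY} away from the
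edges.
\end{remark}

\appendix
\section{Combinatorial estimates}\label{app:comb}

\subsection{Proof of Proposition \ref{prop:structure}}

This is the usual exploration argument; compare \cite[Lemma~2.1]{LS}. Starting
from $x$, reveal one at a time, in breadth-first order, the partners of the
half-edges at vertices within distance $R$ of $x$. This takes at most
$n=d^{R+2}=(\log N)^{O(1)}$ steps. Call a step a collision if the partner lies at
a vertex seen before. Each step is a collision with conditional probability
$O(n/N)$, and the excess of $\cB_R(x)$ is at most the number of collisions. The
probability that some ball has excess greater than $\omega$ is therefore at most
$N\cdot n^{\omega+1}(Cn/N)^{\omega+1}$.

Let $Y$ be the fraction of vertices $x$ for which $\cB_R(x)$ contains a cycle.
Then $\mathbb E\,Y^{2\omega}$ is the probability that the balls around $2\omega$
independent uniform vertices all contain cycles. Explore these balls in turn,
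counting the vertices of earlier explorations as seen. A ball is a tree unless its
center was already seen or its exploration has a collision. Given the earlier
explorations, this has probability $O(n^2/N)$. Hence
$\mathbb E\,Y^{2\omega}\le(Cn^2/N)^{2\omega}$, and Markov's inequality gives
$\mathbb P(Y>N^{-1/2})\le Cn^{4\omega}N^{-\omega}$. \qed

\subsection{Proof of Proposition \ref{prop:walks}}

We may assume that $\cH$ is connected. Fix a spanning tree, and call the other
edges chords. There are at most $\omega$ of them. A non-backtracking walk from $x$
to $y$ is determined by its sequence of oriented chords, since between chords it
follows the unique path in the tree.

Take such a walk of length $r+t$, with a step $(a,b)$ outside $\cE_r(x,y,\cH)$.
Thus $\dist(x,a)+1+\dist(b,y)\ge r+1$. Mark this step, and call it central. Mark
also every earlier step that fails to increase the distance from $x$, and every
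later step that fails to decrease the distance to $y$. If $t'$ steps are marked
besides the central one, then
\[
r+t\ge\dist(x,a)+1+\dist(b,y)+t'\ge r+1+t'.
\]
So at most $t$ steps are marked. They cut the walk into at most $t+1$ runs, some
possibly empty. Along a run, either the distance from $x$ increases at every step
or the distance to $y$ decreases at every step. The set of chords used in a run
therefore determines their order and orientations.

Append dummy marks and empty runs so that there are exactly $t$ marks. The sequence
of oriented chords is then determined by three pieces of data:
\begin{enumerate}
\item the position of the central mark, for which there are $t$ choices;
\item for each mark, an oriented chord or the symbol ``no chord'', for which there
are at most $(2\omega+1)^t$ choices in all;
\item for each run, a set of chords, for which there are at most $2^{\omega(t+1)}$
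choices in all.
\end{enumerate}
The product of these numbers is the stated bound. \qed

\section{Two identities for Green's functions}

Let $F(z)=(X-z)^{-1}$, where $X$ is a bounded self-adjoint operator. The resolvent
identity gives $F(z)-F(z)^*=2\mathrm i\eta F(z)^*F(z)$ and $F'(z)=F(z)^2$. Hence
\begin{equation}\label{e:ward}
\|F(z)\delta_x\|^2=\frac{\im F_{xx}(z)}{\eta},\qquad |F_{xy}'(z)|\le\eta^{-2}.
\end{equation}
The first statement is the Ward identity. The second applies both to $G$ and to
the Green's function of a tree extension.

\end{document}
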